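\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\M}{\mathsf M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
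\newcommand{\cZ}{\mathcal Z}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\R}{\mathsf R}
\newcommand{\logCH}{\mathsf{logCH}}
\newcommand{\logR}{\mathsf{logR}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\vir}{\mathsf{vir}}
\newcommand{\sm}{\mathsf{sm}}
\newcommand{\step}[1]{\smallskip\noindent{\sc #1}}

\title{Logarithmic Gromov--Witten cycles of toric pairs and the two tautological rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ranganathan and Urundolil Kumaran proved that the logarithmic Gromov--Witten cycles of a toric variety relative to its full boundary are tautological in the logarithmic Chow ring of the moduli space of curves. They conjectured the same for any part of the toric boundary, and for any simple normal crossings divisor. We settle both conjectures. The first is true in every genus for the logarithmic tautological ring of Pandharipande--Ranganathan--Schmitt--Spelier, and extends to all pairs with a torus action having finitely many fixed points. For the smaller ring in which it was stated, it is true exactly in genus at most three. The second is false for the plane relative to a cubic, for either ring. We also give a general criterion for lifting tautological cycles from ordinary to logarithmic Chow, which recovers the second conjecture in cohomology for products of projective spaces.
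\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A simple normal crossings pair $(X,D)$ produces cycles on all boundary blowups of $\Mbar_{g,n}$ at once. When $X$ is toric and $D$ is its full boundary, Ranganathan and Urundolil Kumaran show that these cycles are polynomials in ordinary tautological classes and piecewise polynomials~\cite[Theorem~A]{RUK}. This article determines what survives of their theorem when $D$ is allowed to vary. We work over $\mathbb C$, with rational coefficients.

\subsection{Two tautological rings}
Let $\logCH^\star(\Mbar_{g,n})$ be the colimit of the Chow rings of the smooth subdivisions $\Mbar^\dagger\to\Mbar_{g,n}$. We consider two subrings.
\begin{enumerate}[(i)]
\item The \emph{small ring} $\logR^\star_\sm(\Mbar_{g,n})$ is generated by the tautological ring $\R^\star(\Mbar_{g,n})$ and the piecewise polynomials. This is the ring used in~\cite{RUK}.
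\item The \emph{large ring} $\logR^\star(\Mbar_{g,n})$ is the logarithmic tautological ring of~\cite{PRSS}. Here one may also decorate a stratum of a blowup with the $\kappa$ and $\psi$ classes of the individual vertices and half-edges of its dual graph.
\end{enumerate}
The first is contained in the second, and both push forward onto $\R^\star(\Mbar_{g,n})$. They agree for $g\le1$ and are known to differ for $g\ge7$~\cite{PRSS}.

A \emph{logarithmic Gromov--Witten cycle} is obtained by capping the virtual class of a space of logarithmic stable maps with an insertion, and pushing forward to all sufficiently fine $\Mbar^\dagger$, see~\cite[Section~3.2]{RUK}. It is \emph{primary} if the insertion is pulled back from the product of the strata to which the markings evaluate.

\subsection{Toric pairs}
A \emph{toric pair} is a smooth projective toric variety together with a subset of its toric boundary. The \emph{toric conjecture}~\cite[Conjecture~C]{RUK} asserts that the cycles of toric pairs are tautological in logarithmic Chow. For the large ring we prove more.

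\begin{maintheorem}\label{thm:A}
Let $X$ be a smooth projective variety and $D$ a simple normal crossings divisor. Suppose a torus acts on $X$, preserving $D$, with finitely many fixed points. Then all logarithmic Gromov--Witten cycles of $(X,D)$, including descendants, lie in $\logR^\star(\Mbar_{g,n})$.
\end{maintheorem}

This covers all toric pairs. It also covers smooth projective spherical varieties with an invariant simple normal crossings divisor, such as wonderful compactifications with any part of their boundary.

The change of ring is necessary, and we find the exact genus at which it becomes so.

\begin{maintheorem}\label{thm:B}
The toric conjecture holds for the small ring in genus $g$ if and only if $g\le3$. More precisely:
\begin{enumerate}[\rm(i)]
\item If $g\le3$, then $\logR^\star_\sm(\Mbar_{g,n})=\logR^\star(\Mbar_{g,n})$ for all $n$.
\item Let $g\ge4$. Consider genus $g$, degree $g$ maps to $(\PP^1,\infty)$, with one marking of contact order $g$ and three markings carrying point insertions. The resulting cycle in $\logCH^2(\Mbar_{g,4})$ is not in the subring generated by $\CH^\star(\Mbar_{g,4})$ and the piecewise polynomials.
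\end{enumerate}
\end{maintheorem}

The target has the least possible dimension. The codimension is also the least possible, since every class in $\logCH^1$ is small. The cycle in (ii) does become tautological after pushforward to $\Mbar_{g,4}$, by~\cite{FP}.

\subsection{Arbitrary divisors}
The \emph{normal crossings conjecture}~\cite[Conjecture~D]{RUK} allows any simple normal crossings divisor in a smooth projective toric variety. No choice of ring rescues it.

\begin{maintheorem}\label{thm:C}
There is a smooth cubic $E\subset\PP^2$ and a primary logarithmic Gromov--Witten cycle of $(\PP^2,E)$, of genus $1$ and degree $4$, whose pushforward to $\CH^\star(\Mbar_{1,n})$ is not tautological.
\end{maintheorem}

The obstruction comes from zero-cycles and is invisible in cohomology. The following criterion shows that, for the large ring, the passage to blowups adds no difficulty once a K\"unneth formula is available. We regard each stratum of $(X,D)$, including $X$, as a pair.

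\begin{maintheorem}\label{thm:D}
Let $(X,D)$ be a smooth projective simple normal crossings pair.
\begin{enumerate}[\rm(i)]
\item Suppose the Chow ring of every product of strata is spanned by exterior products. If the primary cycles of every stratum push forward to $\R^\star(\Mbar_{g,n})$ for all $(g,n)$, then all logarithmic Gromov--Witten cycles of $(X,D)$ lie in $\logR^\star(\Mbar_{g,n})$.
\item The same implication holds in cohomology, for arbitrary cohomological insertions, with no hypothesis on products of strata.
\end{enumerate}
\end{maintheorem}

Results of Maulik and Ranganathan~\cite{MR25} supply the hypothesis in two cases.

\begin{maincorollary}\label{cor:E}
For the large ring, the normal crossings conjecture holds in Chow for normal crossings arrangements of hyperplanes in $\PP^r$. It holds in cohomology for every simple normal crossings divisor in a product of projective spaces.
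\end{maincorollary}

Two weakenings of that conjecture remain open for a general toric variety $X$: the statement in cohomology, and the statement in Chow with insertions restricted from $X$. We prove neither.

\subsection{Overview}
The proof of Theorem~\ref{thm:A} has three parts. First, the Chow groups of the stacks that record tropical data are spanned by strata. This reduces the problem on blowups to a problem in ordinary Chow, for spaces of punctured maps. Second, the same observation splits these spaces at the nodes. Third, consider the piecewise polynomial
\[
\varphi=\sum_e\ell_e^2,
\]
the sum of the squares of the edge lengths. Its class is supported on nodal curves. In nonzero degree it is nevertheless \emph{invertible} in localized equivariant Chow, because every fixed map has a node whose smoothing has nonzero weight. The virtual class is therefore a sum of boundary terms, and induction leaves only double ramification cycles. No virtual localization formula is needed.

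For Theorem~\ref{thm:B}, we restrict a cycle to an exceptional divisor and push it down to the blown up stratum. A small class of codimension two then treats the two branches of a node symmetrically. Our cycle gives a theta divisor on one branch and nothing on the other.

\subsection{Broader context}
The closest earlier work is~\cite{MR25}, where the cycles of toric pairs are shown by degeneration to be tautological in the ordinary Chow ring of $\Mbar_{g,n}$. Theorems~\ref{thm:A}--\ref{thm:C} do not depend on that paper. Johnston~\cite{Joh} reconstructs the punctured theory of split toric bundles from that of the base, and we use one of his theorems in the proof of Theorem~\ref{thm:D}.

Our splitting statement rests on the gluing theorem of Abramovich--Chen--Gross--Siebert~\cite{ACGS}. For other splitting formulas, see~\cite{HHS,R19,Wu}; we need only a qualitative one, and give a short proof. The description of Chow groups of Artin fans and their strata is developed in~\cite{PRSS}. The argument with $\varphi$ is a variation on the method of Graber--Pandharipande~\cite{GP99}.

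\subsection{User's guide}
Section~\ref{sec:strata} contains the general results on strata. Theorems~\ref{thm:A} and~\ref{thm:D} are proved in Section~\ref{sec:taut}, and Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:limits}. We use Chow groups of Artin stacks as in~\cite{BS,Kre} and virtual pullbacks as in~\cite{Man}. Fiber products are those of underlying stacks unless we say otherwise. Stacks of prestable objects are tacitly shrunk to open substacks of finite type containing the images of the stable maps under discussion.

\section{Strata of mapping spaces}\label{sec:strata}

Let $X$ be smooth and projective, and let $D=\sum D_i$ be a simple normal crossings divisor. A \emph{stratum} is $X$ or a connected component of an intersection of the $D_i$. Its boundary is cut out by the $D_i$ that do not contain it. Write $\Sigma_X$ for the cone complex and $\mathsf A_X$ for the Artin fan. A tropical map to $\Sigma_X$ has a coordinate $\alpha_i\ge0$ for each $D_i$.

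\subsection{Punctured maps}
A \emph{type} $\tau$ is a realizable type of punctured tropical map to $\Sigma_X$ with connected graph, in the sense of~\cite{ACGS}. When we consider maps to $X$, its vertices also carry curve classes. Types without legs will have genus at least $2$. We also write $\tau$ for the cone of tropical maps of this type, and $T_\tau$ for the torus whose characters are the integral linear functions on the cone.

A \emph{flag} $h$ is a leg or a half-edge. It lies in the cone of a stratum $S_h$, and $\alpha_i$ has an outgoing slope $c_{i,h}$ along it.

Let $\M_\tau$ be the space of stable punctured maps to $X$ marked by $\tau$, and $\fM_\tau$ the stack of prestable punctured maps to $\mathsf A_X$ marked by $\tau$. Ordinary logarithmic stable maps correspond to types with one vertex, placed at the origin. We use the following results from~\cite[Theorems~A--D and Section~3.5]{ACGS}.

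\begin{enumerate}[(P1)]
\item The space $\M_\tau$ is a proper Deligne--Mumford stack. The stack $\fM_\tau$ is reduced of pure dimension $3g-3+n-\dim\tau$. The map $\varepsilon\colon\M_\tau\to\fM_\tau$ has a perfect obstruction theory given by $R\pi_\star f^\star T_X^{\log}$, and $[\M_\tau]^\vir=\varepsilon^![\fM_\tau]$.

\item The contractions $\rho\to\tau$ index the cones of a cone stack. In its Artin fan, let $\cV_\tau$ be the closed stratum of $\tau$. Its points are the types $\rho\to\tau$, with stabilizers $T_\rho\rtimes\mathrm{Aut}(\rho/\tau)$. Tropicalization $\fM_\tau\to\cV_\tau$ is smooth. Its fiber over $\rho$ parameterizes curves with the dual graph of $\rho$ and a trivialization of the smoothing line at each node, and is therefore irreducible. The finite map $\cV_\rho\to\cV_\tau$ pulls back to $\fM_\rho\to\fM_\tau$, and to the union over curve classes of the maps $\M_\rho\to\M_\tau$, compatibly with obstruction theories.

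\item Cutting all edges of $\tau$ gives one-vertex types $\tau_v$. Let $\fM^\ev$ denote the stacks that also record a lift to $X$ of the image of each node, or of each new leg. There is a cartesian square
\[
\begin{array}{ccc}
\M_\tau&\xrightarrow{\ \delta\ }&\prod_v\M_{\tau_v}\\
\downarrow&&\downarrow\\
\fM^\ev_\tau&\xrightarrow{\ \delta^\ev\ }&\prod_v\fM^\ev_{\tau_v}
\end{array}
\]
with finite horizontal arrows. The vertical arrows have compatible virtual pullbacks, which give the virtual classes in (P1).
\end{enumerate}

\begin{definition}
An \emph{insertion} on $\M_\tau$ is a polynomial in the classes $\psi_h$, the classes $\ev_h^\star\gamma$ for $\gamma\in\CH^\star(S_h)$, and the classes
\[
\kappa_v(a,\gamma)=\pi_{v\star}\big(c_1(\omega^{\log})^a\,f^\star\gamma\big),\qquad\gamma\in\CH^\star(X),
\]
where $\pi_v$ is the universal curve of the vertex $v$. A \emph{strata class} on $\M_\tau$ is the pushforward of $\eta\cap[\M_\rho]^\vir$, where $\rho\to\tau$ is a contraction and $\eta$ is an insertion.
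\end{definition}

Insertions restrict to insertions along $\M_\rho\to\M_\tau$. They are pulled back along $\delta$ from sums of products of insertions.

The length $\ell_e$ of an edge $e=\{h,h'\}$ of $\tau$, and the value $\alpha_i(h)$ at the vertex carrying a flag $h$, make sense on every $\rho\to\tau$. They define line bundles on $\cV_\tau$. If $\mathbb T_h$ is the tangent line at $h$, then on $\M_\tau$ we have
\begin{equation}\label{eq:bundles}
\cO(\ell_e)=\mathbb T_h\otimes\mathbb T_{h'},\qquad
\ev_h^\star\cO(D_i)=\cO(\alpha_i(h))\otimes\mathbb T_h^{\otimes c_{i,h}}.
\end{equation}
These functions span the characters of $T_\tau$ over $\QQ$, unless $\tau$ has no flags. In that case use the sum of the values of $\alpha_i$ at the vertices, weighted by the degree of the dualizing sheaf. Its line bundle is a Deligne pairing, with Chern class $\kappa(1,D_i)$. Thus in all cases:
\begin{quote}
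\emph{A rational basis of the characters of $T_\tau$ extends to line bundles on $\cV_\tau$ whose Chern classes on $\M_\tau$ are insertions.}
\end{quote}

\subsection{Generators for Chow groups}
We will apply the following form of excision several times.

\begin{lemma}\label{lem:gen}
Let $\cY$ be a stack of finite type with affine stabilizers, stratified by $\cY_1,\dots,\cY_m$ so that each union $\cY_{\ge a}$ is closed. For each $a$, suppose given:
\begin{enumerate}[\rm(i)]
\item a finite map $q_a\colon\cZ_a\to\cY_{\ge a}$ such that $\cZ_a^\circ=q_a^{-1}(\cY_a)$ is a finite \'etale cover of $\cY_a$, and is a torus torsor over $BK_a\times Y_a$ for a torus $K_a$ and a smooth variety $Y_a$;
\item a class $\zeta_a\in\CH_\star(\cZ_a)$ restricting to $[\cZ_a^\circ]$;
\item a ring of operational classes on $\cZ_a$ whose restriction to $\cZ_a^\circ$ contains the pullbacks of $\CH^\star(BK_a)$ and $\CH^\star(Y_a)$.
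\end{enumerate}
Then $\CH_\star(\cY)$ is spanned by the classes $q_{a\star}(u\cap\zeta_a)$, with $u$ in the ring of {\rm(iii)}.
\end{lemma}

\begin{proof}
Pullback to a torus torsor is surjective, and so is pushforward along a finite \'etale cover. The classes with index $a$ therefore restrict to a spanning set on $\cY_a$. Apply excision and descending induction on $a$.
\end{proof}

Applying this to closed substacks of $\cV_\tau$, with the maps $\cV_\rho\to\cV_\tau$, gives the following.

\begin{corollary}\label{cor:strata}
The virtual pullback to $\M_\tau$ of a class on $\cV_\tau$ is a linear combination of strata classes. If the class vanishes on an open substack of $\cV_\tau$, only types outside that substack are needed.
\end{corollary}

\subsection{Splitting}
Let $\tau$ have at least one edge, and let $H$ be its set of half-edges.

\begin{proposition}\label{prop:split}
The class $\delta_\star[\M_\tau]^\vir$ is a linear combination of pushforwards of classes
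\[
\ev^\star(\gamma)\cap\prod_v\big(\eta_v\cap[\M_{\rho_v}]^\vir\big).
\]
Here $\rho_v\to\tau_v$ is a contraction, $\eta_v$ is an insertion, and $\gamma\in\CH^\star(\prod_{h\in H}S_h)$, where $S_h$ is the stratum of $h$ as a leg of the appropriate $\rho_v$. If a torus acts on $X$ preserving $D$, the same holds equivariantly.
\end{proposition}

\begin{proof}
We show that $\delta^\ev_\star[\fM_\tau^\ev]$ is pulled back from a stack to which Lemma~\ref{lem:gen} applies.

\step{Step I. Forgetting the curves.}
By~\eqref{eq:bundles}, the image in $\mathsf A_X$ of the point $h$ is determined by the tropicalization and the line $\mathbb T_h$. The section of $\cO(D_i)$ there is the canonical section of $\cO(\alpha_i(h))$ if $c_{i,h}=0$, and is zero otherwise. We may therefore define
\[
\cE=\Big(\prod_v\cV_{\tau_v}\times B\Gm^H\Big)\times_{\mathsf A_X^H}X^H,
\qquad
\theta\colon\prod_v\fM^\ev_{\tau_v}\to\cE,
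\]
where $B\Gm^H$ records the tangent lines. The geometric fibers of $\theta$ are torus torsors over the fibers in (P2). Thus $\theta$ is smooth and surjective, with irreducible geometric fibers.

\step{Step II. The image of $\delta^\ev$ is a union of fibers of $\theta$.}
A geometric point of the source of $\theta$ consists of punctured curves over logarithmic points $s_v$, tropical maps, and points $x_h\in X$ with identifications as in~\eqref{eq:bundles}. By the gluing theorem~\cite[Theorem~D]{ACGS}, it lies in the image of $\delta^\ev$ exactly when the following data exist:
\begin{itemize}
\item a logarithmic point $s$ with maps $s\to s_v$;
\item for each edge $e=\{h,h'\}$, a nonzero $\ell_e\in\overline M_s$ and an isomorphism $\cO(\ell_e)\cong\mathbb T_h\otimes\mathbb T_{h'}$.
\end{itemize}
These data must satisfy two conditions. First, the lengths $\ell_e$ join the given tropical maps into one marked by $\tau$; in particular $\alpha_i(h')=\alpha_i(h)+c_{i,h}\ell_e$. Second, $x_h=x_{h'}$, and the two identifications of $\cO(D_i)|_{x_h}$ agree under the induced isomorphism. All of this refers only to the image of the point in $\cE$.

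The image of $\delta^\ev$ is closed and $\theta$ is open. So the image is the preimage of a closed subset of $\cE$, and by Step~I its irreducible components are the preimages of the components of that subset. Since $\delta^\ev$ is finite and $\fM_\tau^\ev$ is pure dimensional, $\delta^\ev_\star[\fM^\ev_\tau]$ is a combination of these components. It is therefore $\theta^\star$ of a cycle on $\cE$.

\step{Step III. The Chow group of $\cE$.}
Stratify $\cE$ by the tuples $\rho=(\rho_v)$. Let $\cE_\rho\to\cE$ be the base change of $\prod\cV_{\rho_v}\to\prod\cV_{\tau_v}$. It maps to $\prod S_h$. Its open stratum is a torus torsor over
\[
\prod_vBT_{\rho_v}\times B\Gm^H\times\prod_hS_h^\circ,
\]
where $S_h^\circ$ is the interior of $S_h$. By Lemma~\ref{lem:gen}, $\CH_\star(\cE)$ is spanned by pushforwards of $P\cdot\gamma\cap[\cE_\rho]$. Here $P$ is a polynomial in the Chern classes of the tangent lines and of the line bundles on the $\cV_{\rho_v}$ described above, and $\gamma\in\CH^\star(\prod S_h)$. Now apply $\theta^\star$ and virtual pullback, and use (P2) and (P3).

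A torus acting on $(X,D)$ acts on $X$ over $\mathsf A_X$. All the maps above are then equivariant, and the same proof applies to the quotient stacks.
\end{proof}

\subsection{Passing to blowups}\label{sec:blowups}
Let $\cA$ be the Artin fan of $\Mbar_{g,n}$ associated with the stack of tropical curves. For a stable graph $\Gamma$, the gluing map from $\Mbar_\Gamma=\prod_v\Mbar_{g(v),n(v)}$ is the base change of a finite map $\cA_\Gamma\to\cA$. Write $\R^\star(\Mbar_\Gamma)$ for the span of exterior products of tautological classes.

Let $\cA^\dagger\to\cA$ be a smooth projective subdivision refining the barycentric one, with base change $\Mbar^\dagger$. Let $\sigma$ be a cone of the subdivided orthant $\mathbb R_{\ge0}^{E(\Gamma)}$ that meets its interior. It determines a smooth closed stratum $\cW_\sigma\subset\cA^\dagger\times_\cA\cA_\Gamma$. Its base change $W_\sigma$ has maps
\[
\Mbar^\dagger\xleftarrow{\ \iota_\sigma\ }W_\sigma\xrightarrow{\ p_\sigma\ }\Mbar_\Gamma .
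\]
The characters of the torus $T_\sigma$ extend to piecewise linear functions on $\cA^\dagger$.

The ring $\logR^\star(\Mbar_{g,n})$ of~\cite{PRSS} is spanned by pushforwards of classes on subdivisions of the $\cA_\Gamma$, decorated by elements of $\R^\star(\Mbar_\Gamma)$. By Lemma~\ref{lem:gen} it is thus the span, over all subdivisions, of the classes
\begin{equation}\label{eq:gens}
\phi\cdot\iota_{\sigma\star}p_\sigma^\star\gamma,\qquad
\gamma\in\R^\star(\Mbar_\Gamma),\quad\phi\text{ a piecewise polynomial.}
\end{equation}

Let $\M=\M_{\tau_0}$ be a space of ordinary logarithmic stable maps, and put $\cT=\cV_{\tau_0}$, which is an Artin fan. For $\tau\to\tau_0$, let $\Gamma(\tau)$ be the stabilization of the graph of $\tau$, and $\xi_\tau\colon\M_\tau\to\Mbar_{\Gamma(\tau)}$ the induced map.

\begin{proposition}\label{prop:lift}
On $\Mbar^\dagger$, the logarithmic Gromov--Witten cycle of any insertion on $\M$ is a linear combination of classes
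\[
\phi\cdot\iota_{\sigma\star}\,p_\sigma^\star\,\xi_{\tau\star}\big(\eta\cap[\M_\tau]^\vir\big),
\]
where $\tau\to\tau_0$ is a contraction, $\eta$ is an insertion, $\sigma$ is a cone for the graph $\Gamma(\tau)$, and $\phi$ is a piecewise polynomial.
\end{proposition}

\begin{proof}
Put $\cN=\cT\times_\cA\cA^\dagger$. The fine and saturated fiber product is a subdivision $\cT^\dagger$ of $\cT$, and is proper over $\cN$. To obtain the cycle, push $[\cT^\dagger]$ to $\cN$ and apply virtual pullback to
\[
\M\times_\cT\cN=\M\times_{\Mbar_{g,n}}\Mbar^\dagger .
\]
Then cap with the insertion and push to $\Mbar^\dagger$. We show that this procedure gives a class of the required form when applied to any element of $\CH_\star(\cN)$.

Stratify $\cN$ by isomorphism classes of pairs $(\tau,\sigma)$, and write $\Gamma=\Gamma(\tau)$. Apply Lemma~\ref{lem:gen} to the finite maps $\cV_\tau\times_{\cA_\Gamma}\cW_\sigma\to\cN$. The open stratum of the source is $BT_\tau\times_{BT_\Gamma}BT_\sigma$, with $T_\Gamma=\Gm^{E(\Gamma)}$. This is a torus torsor over $BT_\tau\times BT_\sigma$.

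The map $p_\sigma\colon\cW_\sigma\to\cA_\Gamma$ is a projective morphism of smooth stacks, so it has a refined Gysin pullback. It is flat on the open stratum. We may therefore take $\zeta=p_\sigma^![\cV_\tau]$ in the lemma. So $\CH_\star(\cN)$ is spanned by pushforwards of classes $\phi\cdot p_\sigma^!(P\cap[\cV_\tau])$, where $P$ becomes an insertion on $\M_\tau$. Finally, $p_\sigma^!$ commutes with virtual pullback and with proper pushforward.
\end{proof}

\section{Tautological cycles}\label{sec:taut}

\subsection{The induction}
We work in one of three settings:
\begin{enumerate}[(a)]
\item Chow groups, under the hypothesis on products of strata in Theorem~\ref{thm:D}(i).
\item Singular homology, with cohomological insertions.
\item Equivariant Chow groups for an action of $\Gm$ on $(X,D)$ with finitely many fixed points, tensored over $\QQ[t]$ with $\QQ(t)$.
\end{enumerate}
In each setting the class $\gamma$ of Proposition~\ref{prop:split} is a sum of exterior products. In (b) this is the K\"unneth formula. In (c) it holds because the fixed points span the localized Chow group~\cite{Bri}. The identities of Section~\ref{sec:strata} pass to setting (b) by the cycle class map.

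Let $\Mbar_\tau$ be the product of the spaces $\Mbar_{g(v),n(v)}$ over those vertices of $\tau$ with $2g(v)-2+n(v)>0$.

\begin{definition}
A type $\tau$ is \emph{tautological} if, for every insertion $\eta$, the pushforward of $\eta\cap[\M_\tau]^\vir$ to $\Mbar_\tau$ lies in the span of exterior products of tautological classes. In setting (c), coefficients in $\QQ(t)$ are allowed.
\end{definition}

The natural maps $\Mbar_\rho\to\Mbar_\tau$ for a contraction, and $\Mbar_\tau\to\Mbar_{\Gamma(\tau)}$, are composites of gluing maps, forgetful maps and projections. Their pushforwards preserve tautological classes. By Proposition~\ref{prop:lift}, it suffices for Theorems~\ref{thm:A} and~\ref{thm:D} to show that all types are tautological.

Fix an ample class on $X$. The \emph{size} of a type is the triple $(d,g,n)$ of its total degree, genus and number of legs. We order sizes lexicographically.

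\begin{lemma}\label{lem:induct}
Suppose all types of size less than $s$ are tautological. Let $\tau$ be a type with at least one edge.
\begin{enumerate}[\rm(i)]
\item If every $\tau_v$ has size less than $s$, then $\tau$ is tautological.
\item If $\tau$ has size $s$, then $\tau$ is tautological.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Proposition~\ref{prop:split} and decompose $\gamma$ into exterior products. Each $\rho_v$ has the same size as $\tau_v$, so is tautological.

For (ii), we may assume $\M_\tau$ is nonempty. Suppose a vertex $v$ carries the full degree and genus. Then the graph is a tree, and the other vertices have degree and genus zero. By stability each branch at $v$ carries at least two legs. So $\tau_v$ has fewer legs than $\tau$, and (i) applies.
\end{proof}

A one-vertex type with $2g-2+n\le0$ is tautological, since $\Mbar_\tau$ is a point. In an induction on size it remains to treat \emph{one-vertex types with $2g-2+n>0$}.

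\subsection{Proof of Theorem~\ref{thm:A}}
Replace the torus by a one-parameter subgroup with the same fixed points, and work in setting (c). Let $\tau$ be a one-vertex type with $2g-2+n>0$, and assume all types of smaller size are tautological.

\step{Step I. Degree zero.}
Let $S$ be the stratum of the vertex, and $J$ the set of $i$ with $S\subset D_i$. The underlying map is constant, so every $\alpha_i$ is balanced. For $i\notin J$ the contact orders are nonnegative with sum zero, so $\alpha_i$ is constant on the tropical curve. For $i\in J$ we are given an isomorphism of $\cO(\alpha_i)$ with a fiber of $\cO(D_i)$. Hence
\[
\M_\tau=S\times\mathsf{Rub},
\]
where $\mathsf{Rub}$ is the space of rubber maps to $\mathbb G_{\log}^J$ with the given contact orders~\cite[Section~1.6]{RUK}.

Let $\mathbb E$ be the Hodge bundle. The obstruction theory has class $(\cO-\mathbb E^\vee)\otimes(\cO^J+T_S^{\log})$. Siebert's formula, used as in~\cite[Section~3.3]{RUK}, gives
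\[
[\M_\tau]^\vir=e(\mathbb E^\vee\otimes T_S^{\log})\cap\big([S]\times[\mathsf{Rub}]^\vir\big).
\]
Insertions are polynomials in classes from $S$ and tautological classes from $\Mbar_{g,n}$. The pushforward of $[\mathsf{Rub}]^\vir$ to $\Mbar_{g,n}$ is the higher double ramification cycle, which is tautological~\cite{HS,MoR}. So $\tau$ is tautological.

\step{Step II. Positive degree.}
Let $\varphi$ be the codimension two class on the stack of prestable curves defined by the piecewise polynomial $\sum_e\ell_e^2$. At a fixed point of $\M_\tau$, a finite cover of $\Gm$ acts on the pointed curve $C$, and the map $C\to X$ is equivariant. The restriction of $\varphi$ to this point is
\[
\Big(\sum_ew_e^2\Big)t^2,
\]
where $w_e\in\QQ$ is the sum of the two tangent weights at the node $e$.

We claim that some $w_e$ is nonzero. The map is nonconstant and $X$ has finitely many fixed points, so the action is nontrivial on some component of $C$. The normalization of such a component is $\PP^1$. It has at most two special points, each with nonzero tangent weight. If all $w_e$ vanish, the action is also nontrivial on every adjacent component, and hence on all components. Then $C$ is a chain or a cycle of rational curves with at most two special points each. This contradicts $2g-2+n>0$.

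The localized Chow group of $\M_\tau$ is generated by cycles on the fixed locus~\cite[Theorem~5.3.5]{Kre}. On each connected component $F$ of that locus, $\varphi$ acts as $c_Ft^2$ plus a nilpotent operator, and $c_F>0$ by the claim. Therefore $\prod_F(\varphi-c_Ft^2)^N$ acts by zero for large $N$. This polynomial has nonzero constant term, so
\[
[\M_\tau]^\vir=\sum_{k\ge1}b_k(t)\,\varphi^k\cap[\M_\tau]^\vir
\]
for finitely many $b_k\in\QQ(t)$.

For $k\ge1$, the class $\varphi^k\cap[\cV_\tau]$ vanishes on the open substack of types without edges. By Corollary~\ref{cor:strata}, $[\M_\tau]^\vir$ is a combination of strata classes of types with at least one edge. These types are tautological by Lemma~\ref{lem:induct}(ii), and hence so is $\tau$.

\step{Step III. The nonequivariant limit.}
By induction, all types are tautological in setting (c). Every Chow class on a stratum has an equivariant lift~\cite[Section~2.3]{Bri}, so every insertion has one. The resulting pushforward is a polynomial in $t$ with coefficients in $\CH^\star(\Mbar_\tau)$. It lies in the $\QQ(t)$-span of the tautological classes, so each coefficient is tautological. Set $t=0$ and apply Proposition~\ref{prop:lift}.\qed

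\subsection{Proof of Theorem~\ref{thm:D}}
Work in setting (a) or (b). The hypotheses pass to strata. By induction on dimension, all types for every proper stratum are tautological. We now induct on size. Let $\tau$ be a one-vertex type of size $(d,g,n)$ with $2g-2+n>0$.

\step{Step I. The vertex maps to a proper stratum $S$.}
Forgetting the functions $\alpha_i$ with $S\subset D_i$ maps $\M_\tau$ to a space of logarithmic stable maps to the pair $S$. Insertions are pulled back along this map. The pushforward of $[\M_\tau]^\vir$ is the toric contact cycle with target $S$, for the line bundles $\cO(D_i)|_S$.

Johnston proves that this cycle is a linear combination of virtual classes of strata of the space of maps to $S$, capped with tautological classes from the space of ordinary stable maps~\cite[Theorem~6.1]{Joh}. Such classes are products of insertions with classes pulled back from the tropical stacks. By Corollary~\ref{cor:strata} the cycle is a combination of strata classes for the pair $S$. So $\tau$ is tautological.

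\step{Step II. The vertex is at the origin.}
Now $\M_\tau$ is a space of ordinary logarithmic stable maps. A marking of contact order zero gives the universal curve, and the virtual class pulls back to it. By the usual formula for $\kappa$ classes, it suffices to treat insertions that are monomials in $\psi$ and evaluation classes, on a type $\tau^+$ obtained by adding such markings.

Let $\overline\psi_k$ be the cotangent class pulled back from the moduli space of stable curves. If we replace every $\psi_k$ by $\overline\psi_k$, the pushforward is tautological, by the hypothesis and the projection formula. The error is a sum of terms, each the product of some $\psi_k-\overline\psi_k$, an insertion, and a monomial in the $\overline\psi$ classes.

The class $\psi_k-\overline\psi_k$ comes from the piecewise linear function measuring the distance from leg $k$ to the stabilized tropical curve. By Corollary~\ref{cor:strata}, the error therefore involves only types $\rho\to\tau^+$ in which leg $k$ is the only leg on some genus zero tail. By stability this tail has positive degree. Hence a vertex of $\rho$ either has degree less than $d$, or lies in the tail and carries the full degree. In the second case it has genus zero, and stability of the other vertices of the tail leaves it at most two flags. In both cases its size is less than $(d,g,n)$. Lemma~\ref{lem:induct}(i) completes the induction, and Proposition~\ref{prop:lift} gives the theorem.\qed

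\subsection{Proof of Corollary~\ref{cor:E}}
We quote two results from~\cite{MR25}; this is the only place where they are used.

The first is the reconstruction of logarithmic cycles from absolute cycles. If the absolute Gromov--Witten cycles of all strata of a pair are tautological, then so are the pushforwards to $\Mbar_{g,n}$ of its logarithmic cycles. This holds in cohomology, and in Chow when the strata are linear varieties, such as projective spaces. The second is that all Gromov--Witten classes of smooth complete intersections in products of projective spaces are tautological in cohomology~\cite[Corollary~D]{MR25}.

The strata of a hyperplane arrangement are projective spaces. Their Chow rings satisfy the K\"unneth formula, and their absolute cycles are tautological by~\cite{GP99}. So Theorem~\ref{thm:D}(i) applies. The strata of a divisor in a product of projective spaces are components of smooth complete intersections, so Theorem~\ref{thm:D}(ii) applies.\qed

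\section{The limits of the conjectures}\label{sec:limits}

\subsection{Proof of Theorem~\ref{thm:B}(i)}
Let $g\le3$. We show that every class~\eqref{eq:gens} is small, by induction on the degree of $\gamma$, for all $\Gamma$ and $\sigma$ at once. We may ignore $\phi$. In degree zero the class is a piecewise polynomial. The induction hypothesis handles three kinds of $\gamma$.

\begin{enumerate}[(1)]
\item Suppose $\gamma=\gamma_0\gamma'$, with $\gamma_0$ restricted from $\R^{>0}(\Mbar_{g,n})$. Use the projection formula.

\item Suppose $\gamma=(\psi_h+\psi_{h'})\gamma'$ for an edge $\{h,h'\}$. The first factor comes from $\cW_\sigma$. By Lemma~\ref{lem:gen} applied to $\cW_\sigma$, we obtain classes~\eqref{eq:gens} decorated by restrictions of $\gamma'$.

\item Suppose $\gamma=j_\star\gamma'$ for a gluing map $j\colon\Mbar_{\Gamma'}\to\Mbar_\Gamma$ of positive codimension, with $\gamma'$ tautological. Then $p_\sigma^\star\gamma$ is the pushforward of $\gamma'\cap j^![W_\sigma]$. The class $j^![W_\sigma]$ comes from $\cW_\sigma\times_{\cA_\Gamma}\cA_{\Gamma'}$. By Lemma~\ref{lem:gen} applied to this stack, we again obtain classes~\eqref{eq:gens} decorated by restrictions of $\gamma'$.
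\end{enumerate}

These elements span an ideal $I\subset\R^\star(\Mbar_\Gamma)$, and the quotient is generated by $\kappa$ and $\psi$ classes. At a vertex of genus at most one, the $\kappa$ and $\psi$ classes of positive degree are tautological boundary classes, so lie in $I$.

Since $g\le3$, there is at most one vertex $v$ of larger genus. Its $\kappa$ classes and the $\psi$ classes of its legs lie in $I$ by (1). So does the $\psi$ class of a half-edge joining $v$ to another vertex, by (2). Thus $I$ contains all classes of positive degree unless $v$ carries a loop $\{h,h'\}$.

In that case $v$ has genus two and the loop is unique. By Mumford's relation~\cite{Mum}, $\psi_h^2$ is a tautological boundary class. So the quotient by $I$ is spanned in positive degree by $\psi_h-\psi_{h'}$. The automorphism of $\Gamma$ that flips the loop fixes every edge, so it acts on $W_\sigma$ over $\Mbar^\dagger$. It negates $\psi_h-\psi_{h'}$. Hence $\iota_{\sigma\star}p_\sigma^\star(\psi_h-\psi_{h'})=0$.\qed

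\medskip
Together with Theorem~\ref{thm:A}, this proves the toric conjecture as originally stated for $g\le3$.

\subsection{Stars}\label{sec:stars}
For the rest of the paper $D$ is smooth and connected. We call the single coordinate $\alpha$ the \emph{height}. Let $\M$ and $\cT$ be as in Section~\ref{sec:blowups}. The boundary divisors of $\cT$ are the one-dimensional types. The virtual pullback of such a divisor is a sum, with positive coefficients, of the corresponding classes $[\M_\tau]^\vir$.

The parameters of a type are the lengths of its edges of slope zero, together with one height for each cluster of vertices at positive height joined by such edges. So a one-dimensional type is one of the following:
\begin{itemize}
\item a graph with a single edge, of slope zero, and all vertices at height zero;
\item a \emph{star}: one vertex, the \emph{center}, at positive height, joined by edges of slopes $k_e>0$ to \emph{outer} vertices at height zero, with no other edges.
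\end{itemize}
In a star, $k_e\ell_e$ equals the height of the center. If $\beta_0$ is the curve class of the center, then balancing reads
\begin{equation}\label{eq:bal}
\sum_{\text{legs $j$ at the center}}c_j-\sum_ek_e=D\cdot\beta_0 .
\end{equation}

The next lemma is a form of the standard splitting for a smooth divisor~\cite{Li}.

\begin{lemma}\label{lem:star}
For a star $\tau$, the class $\delta_\star[\M_\tau]^\vir$ is a positive multiple of $\Delta^!\prod_v[\M_{\tau_v}]^\vir$, where $\Delta$ is the product over the edges of the diagonals of $D$.
\end{lemma}

\begin{proof}
Let $m$ be the number of edges and $r=\dim X$. The finite map $\delta^\ev$ lands in the preimage of $\Delta$. That preimage is a torus torsor over $\prod\fM_{\tau_v}\times D^m$, so it is integral. By (P1), it and $\fM_\tau^\ev$ both have dimension $3g-4+n+rm$. Now apply (P3).
\end{proof}

The outer factors are spaces of ordinary logarithmic stable maps. The factor at the center is the base change of the Abel--Jacobi map along the map from stable maps to $D$ to the Picard stack, given by $f^\star\cO(D)$. Its virtual class pushes forward to the double ramification cycle with target $D$~\cite{BHPSS}. On curves with rational tails, this is the pullback of the zero section of the Jacobian by
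\[
\cO\Big(\sum c_jx_j-\sum k_ey_e\Big)\otimes f^\star\cO(-D),
\]
where the $x_j$ are the markings and the $y_e$ are the nodes.

\subsection{Proof of Theorem~\ref{thm:B}(ii)}
The target is $(\PP^1,\infty)$. Let $z$ be the cycle in the statement, with marking $1$ the one of contact order $g$. The virtual dimension is $3g+2$, so $z$ has dimension $3g-1$ and codimension two.

\step{Step I. An invariant that vanishes on small classes.}
Let $\Gamma$ be the chain $w$ --- $v$ --- $u$ with the following vertices:
\[
w\colon\text{genus $2$, leg $2$};\qquad
v\colon\text{genus $g-2$, leg $1$};\qquad
u\colon\text{genus $0$, legs $3,4$}.
\]
Let $e_w=\{h,h'\}$ be the edge joining $v$ to $w$, with $h$ at $v$, and let $e_u$ be the other edge. Let $\sigma$ be the ray
\[
\ell_{e_u}=2\ell_{e_w}.
\]
Choose a subdivision on which $z$ is defined, which contains $\sigma$, and which contains the image of every ray of $\cT$ as a cone. If $z$ lies in the subring of the statement, refine further so that
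\begin{equation}\label{eq:small}
z=a_2+\sum_i\phi_{1,i}\,a_{1,i}+\phi_2
\end{equation}
holds on $\Mbar^\dagger$. Here the $a$ are classes from $\Mbar_{g,4}$, the $\phi$ are piecewise polynomials, and the first subscript is the degree. The map $p_\sigma$ has relative dimension one, so
\[
z_\sigma=p_{\sigma\star}\iota_\sigma^\star z
\]
is a divisor class on $\Mbar_\Gamma$.

For $q\ge2$, the rational Picard group of $\mathcal M_{q,m}$ is spanned by $\lambda$ and the $\psi$ classes, and the $\psi$ classes are independent modulo $\lambda$~\cite{AC}. Both $v$ and $w$ have genus at least two. For a sum of divisor classes from the factors of $\Mbar_\Gamma$, we may therefore define
\[
\mathsf L=(\text{coefficient of }\psi_h)-(\text{coefficient of }\psi_{h'})
\]
after restriction to the interior. The functional $\mathsf L$ kills the boundary divisors of $\Mbar_\Gamma$, the $\lambda$ classes, the $\psi$ classes of the legs, and the sum of the two $\psi$ classes on either edge. It therefore kills all classes from $\CH^1(\cA_\Gamma)$. It also kills the restriction of $\CH^1(\Mbar_{g,4})$, which is spanned by $\lambda$, $\psi$ and boundary classes.

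Apply $p_{\sigma\star}\iota_\sigma^\star$ to~\eqref{eq:small}. The first term gives zero. The middle terms give multiples of the restrictions of the $a_{1,i}$. The last gives a class from $\cA_\Gamma$. So~\eqref{eq:small} implies $\mathsf L(z_\sigma)=0$. We show that in fact $\mathsf L(z_\sigma)>0$.

\step{Step II. Two auxiliary cycles.}
Consider maps of genus $q$ and degree $k$, with one marking of contact order $k$ and $m$ further markings carrying point insertions. The resulting cycle has dimension $2q-1+k$.

If $q=0$ and $m\in\{0,2\}$, we push this cycle to a point. The result is zero unless $k=1$, when it is $1$.

If $(q,k,m)=(2,2,1)$, we obtain a multiple $b$ of $[\Mbar_{2,2}]$. We claim $b>0$. By~\eqref{eq:bundles}, the point insertion is the class of the height of the second leg. So the cycle is a positive combination of the contributions of stars with that leg at the center. Since $D$ is a point, \eqref{eq:bal} forces the first leg to be at the center too. Only stars whose stabilization has no edges contribute to $b$. Their center has genus two, and their outer vertices are unmarked tails of genus zero. By the genus zero calculation, these tails must have slope $1$, so there are two of them.

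Thus $b$ is a positive multiple of the degree over $\Mbar_{2,2}$ of the double ramification cycle with contact orders $(2,0,-1,-1)$. This is the degree of $C^2\to\mathrm{Pic}^2(C)$ for a smooth genus two curve $C$, which is $2$.

\step{Step III. The contributing star.}
The divisor $\cW_\sigma$ pulls back to an effective sum of boundary divisors of $\cT^\dagger$. Those exceptional over $\cT$ push forward to zero in $\cT\times_\cA\cA_\Gamma$, by dimension. They do not contribute to $z_\sigma$, because the map to $\Mbar_\Gamma$ factors through $\M\times_{\Mbar_{g,4}}\Mbar_\Gamma$. By our choice of subdivision, the remaining divisors are the one-dimensional types that map onto $\sigma$. So $z_\sigma$ is a positive combination of their contributions.

Such a type has stabilization $\Gamma$, which is a tree with two edges. It is therefore a star with center $v$. Its outer vertices are $w$, $u$ and some unstable vertices of genus zero, each attached by one edge. By~\eqref{eq:bal} leg $1$ is at the center, so the unstable vertices are unmarked. The equation of $\sigma$ says that $k_{e_w}=2k_{e_u}$.

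By Lemma~\ref{lem:star} and Step~II, the contribution vanishes unless $k_{e_u}=1$ and all unmarked tails have slope $1$. Then $k_{e_w}=2$, and there are $g-3$ unmarked tails. Thus exactly one star contributes, and $z_\sigma$ is a positive multiple of $b\cdot A$. Here $A$ is pulled back from the factor $\Mbar_{g-2,3}$, where it is the pushforward of
\[
\mathsf{DR}_{g-2}(g,-2,-1,\underbrace{-1,\dots,-1}_{g-3})
\]
under the map forgetting the last $g-3$ markings.

\step{Step IV. The theta divisor.}
Let $(C,x_1,y_w,y_u)$ be a smooth pointed curve of genus $g-2$. The map $C^{g-3}\to\mathrm{Pic}^{g-3}(C)$ has degree $(g-3)!$ onto the theta divisor. So on $\mathcal M_{g-2,3}$, the class $A$ is $(g-3)!$ times the pullback of the universal theta divisor by
\[
L=\cO(gx_1-2y_w-y_u).
\]
That pullback is $-c_1(R\pi_\star L)$. For a line bundle $\cO(\sum a_ix_i)$, adding or removing one point at a time gives
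\[
-c_1\Big(R\pi_\star\cO\big(\textstyle\sum a_ix_i\big)\Big)=-\lambda+\sum_i\frac{a_i(a_i+1)}2\,\psi_i .
\]
Hence on the interior
\[
A=(g-3)!\,\Big(-\lambda+\binom{g+1}2\psi_1+\psi_h\Big).
\]
It has no $\psi_{h'}$ term, so $\mathsf L(A)=(g-3)!$ and $\mathsf L(z_\sigma)>0$. This contradicts~\eqref{eq:small}.\qed

\subsection{Proof of Theorem~\ref{thm:C}}
The group $\CH_0(\Mbar_{1,11})$ has infinite rank, while its tautological part has rank one~\cite{GV}. It is generated by the points of any dense open set. So there is a smooth pointed curve $(E,x_1,\dots,x_{11})$ whose class is not tautological. Embed $E$ as a plane cubic, and take the target $(\PP^2,E)$.

Consider maps of genus $1$ and degree $4$, with markings $1,\dots,12$ of contact order $1$ and marking $13$ of contact order $0$. Insert the point $x_i\in E$ at marking $i$ for $i\le11$, and the class of a line at marking $13$. The virtual dimension is $13$, so we obtain a class
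\[
y\in\CH_1(\Mbar_{1,13}).
\]
Let $j\colon\Mbar_{1,12}\to\Mbar_{1,13}$ be the divisor where markings $12$ and $13$ form a rational tail. Then $j^\star y$ is a positive combination of contributions of one-dimensional types. The types that occur are those with an edge separating a genus zero subgraph, carrying exactly the legs $12$ and $13$, from the rest.

Such an edge cannot have slope zero in a type of height zero, since the rational vertex would have intersection number $1$ with the cubic. So the type is a star, and the edge cuts off one outer vertex. There are two cases.

\step{Case I. The outer vertex has genus one and carries legs $1,\dots,11$.}
The center has genus zero, so it maps to a point of $E$. By~\eqref{eq:bal} the slopes sum to at most $1$. So there is one edge, of slope $1$, and legs $12$ and $13$ lie at the center. By Lemma~\ref{lem:star}, the contribution is a positive multiple of the pushforward
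\[
y'\in\CH_0(\Mbar_{1,12})
\]
of another primary cycle of genus $1$ and degree $4$. It has twelve markings of contact order $1$, with insertions $x_1,\dots,x_{11}$ and $c_1(\cO_E(1))$.

\step{Case II. The outer vertex has genus zero and carries legs $12$ and $13$.}
If it has degree $d'$, its edge has slope $3d'-1\ge2$. Suppose the center has degree zero. By~\eqref{eq:bal} it carries at least two of the legs $1,\dots,11$. These evaluate to the same point of $E$, so the product of their point insertions vanishes.

Otherwise the center has genus one and maps to $E$ with degree one. Every outer vertex has positive degree, so there is only one. It is a line, attached with slope $2$. Its class has degree one over $E$ under evaluation at the node, since there is one tangent line at a general point and it meets a general line once.

The space of degree one, genus one stable maps to $E$ is smooth of the expected dimension, and its curves are $E$ with rational tails. After the point insertions, the double ramification condition on the node $x\in E$ is
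\[
\cO_E(x_1+\dots+x_{11}-2x)\cong\cO_E(3),
\]
which has four solutions. So the contribution, pushed forward to $\Mbar_{1,11}$, is a positive multiple of $[E,x_1,\dots,x_{11}]$.

\smallskip
Let $\pi\colon\Mbar_{1,12}\to\Mbar_{1,11}$ forget the last marking. We have shown that
\[
\pi_\star j^\star y=c\,\pi_\star y'+c'\,[E,x_1,\dots,x_{11}]
\]
for rational numbers $c$ and $c'$ with $c'>0$. Tautological classes are preserved by $j^\star$ and $\pi_\star$. So $y$ and $y'$ cannot both be tautological.\qed

\begin{thebibliography}{99}

\bibitem{ACGS} D.~Abramovich, Q.~Chen, M.~Gross, and B.~Siebert, \emph{Punctured logarithmic maps}, arXiv:2009.07720.

\bibitem{AC} E.~Arbarello and M.~Cornalba, \emph{The Picard groups of the moduli spaces of curves}, Topology 26 (1987), 153--171.

\bibitem{BHPSS} Y.~Bae, D.~Holmes, R.~Pandharipande, J.~Schmitt, and R.~Schwarz, \emph{Pixton's formula and Abel--Jacobi theory on the Picard stack}, Acta Math. 230 (2023), 205--319.

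\bibitem{BS} Y.~Bae and J.~Schmitt, \emph{Chow rings of stacks of prestable curves I}, with an appendix joint with J.~Skowera, Forum Math. Sigma 10 (2022).

\bibitem{Bri} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997), 225--267.

\bibitem{FP} C.~Faber and R.~Pandharipande, \emph{Relative maps and tautological classes}, J. Eur. Math. Soc. 7 (2005), 13--49.

\bibitem{GP99} T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999), 487--518.

\bibitem{GV} T.~Graber and R.~Vakil, \emph{On the tautological ring of $\Mbar_{g,n}$}, Turkish J. Math. 25 (2001), 237--243.

\bibitem{HHS} L.~Herr, D.~Holmes, and P.~Spelier, \emph{Splitting and loop theorems in logarithmic Gromov--Witten theory}, arXiv:2608.24718.

\bibitem{HS} D.~Holmes and R.~Schwarz, \emph{Logarithmic intersections of double ramification cycles}, Algebr. Geom. 9 (2022), 574--605.

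\bibitem{Joh} S.~Johnston, \emph{Punctured log Gromov--Witten theory of log modifications and double ramification cycles with target log variety}, arXiv:2609.16602.

\bibitem{Kre} A.~Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. 138 (1999), 495--536.

\bibitem{Li} J.~Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002), 199--293.

\bibitem{Man} C.~Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012), 201--245.

\bibitem{MR25} D.~Maulik and D.~Ranganathan, \emph{Gromov--Witten theory, degenerations, and the tautological ring}, arXiv:2510.04779.

\bibitem{MoR} S.~Molcho and D.~Ranganathan, \emph{A case study of intersections on blowups of the moduli of curves}, Algebra Number Theory 18 (2024).

\bibitem{Mum} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and Geometry II, Birkh\"auser, 1983, 271--328.

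\bibitem{PRSS} R.~Pandharipande, D.~Ranganathan, J.~Schmitt, and P.~Spelier, \emph{Logarithmic tautological rings of the moduli spaces of curves}, arXiv:2410.22546.

\bibitem{R19} D.~Ranganathan, \emph{Logarithmic Gromov--Witten theory with expansions}, Algebr. Geom. 9 (2022), 714--761.

\bibitem{RUK} D.~Ranganathan and A.~Urundolil Kumaran, \emph{Logarithmic Gromov--Witten theory and double ramification cycles}, arXiv:2212.11171.

\bibitem{Wu} Y.~Wu, \emph{Splitting of Gromov--Witten invariants with toric gluing strata}, arXiv:2103.14780.

\end{thebibliography}

\end{document}
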